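# A short proof of the stability estimates for Serrin's problem and the Soap Bubble Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one elementary proof of both stability theorems in Magnanini and Poggesi's paper *Nearly optimal stability for Serrin's problem and the Soap Bubble theorem*. It uses the maximum principle, the mean value property and integration by parts, in place of weighted Poincaré, Sobolev and interpolation inequalities. It treats all dimensions at once and gives the optimal Hölder exponents.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set of diameter $d$, with boundary $\Gamma$ of class $C^2$ and outer unit normal $\nu$. Let $H$ be the average of the principal curvatures $\kappa_j$ of $\Gamma$, so that $H=1$ for the unit ball. Let $u$ solve
$$\Delta u=N\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,$$
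and let $z$ be any global minimum point of $u$. Writing $\|\cdot\|$ for the norm of $L^2(\Gamma)$, put
$$R=\frac{N|\Omega|}{|\Gamma|},\qquad H_0=\frac1R,\qquad \varepsilon=\|u_\nu-R\|,\qquad \eta=\|H-H_0\|.$$
By the divergence theorem, $R$ is the mean value of $u_\nu$. Let $\rho_e$ and $\rho_i$ be the maximum and minimum of $|x-z|$ on $\Gamma$. The main result of [MP3] is the following.

**Theorem A (Magnanini–Poggesi).** *Let $\Omega$ satisfy the interior and exterior sphere conditions with radii $r_i$ and $r_e$, and let $0<\theta<1$. Then:*

1. *$\rho_e-\rho_i\le C\varepsilon^{\tau}$, where $\tau=1$ for $N=2$, $\tau=1-\theta$ for $N=3$, and $\tau=2/(N-1)$ for $N\ge4$.*
2. *$\rho_e-\rho_i\le C\eta^{\tau}$, where $\tau=1$ for $N=2,3$, $\tau=1-\theta$ for $N=4$, and $\tau=2/(N-2)$ for $N\ge5$.*

*The constant $C$ depends only on $N,d,r_i,r_e$, and on $\theta$ where it occurs. If $H\ge0$, it does not depend on $r_e$.*

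We prove a stronger statement. For $s>0$ set
$$\Psi_k(s)=\begin{cases}s,&k<4,\\ s\log(e+1/s),&k=4,\\ s^{4/k},&k>4,\end{cases}$$
and let $\Psi_k(0)=0$.

**Theorem 1.** *Suppose that, for some $r>0$ and $K\ge0$,*
$$B_r(p-r\nu(p))\subset\Omega\quad\text{and}\quad H(p)\ge-K\qquad\text{for all }p\in\Gamma.$$
*Then, with $C=C(N,d,r,K)$,*
$$\max_{p\in\Gamma}\big||p-z|-R\big|\le C\min\{\Psi_{N+1}(\varepsilon),\ \Psi_{N-1}(\eta)\}.$$

To deduce Theorem A, take $r=r_i$ and $K=1/r_e$, or $K=0$ if $H\ge0$. Let $(s,k)$ be $(\varepsilon,N+1)$ or $(\eta,N-1)$. If $s\le1$, then $\Psi_k(s)\le Cs^\tau$ in every case listed. If $s>1$, then $\rho_e-\rho_i\le d\le ds^\tau$.

### Previous results

The proof in [MP3] starts from integral identities of [MP1, MP2]. It then uses Hurri-Syrjänen's weighted Poincaré–Sobolev inequalities on John domains, with their constants traced, together with an oscillation lemma and Sobolev embeddings. There are three ranges of dimensions for each problem, and the mean convex case needs a separate gradient bound.

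A second proof, in [MP4], replaces the oscillation lemma by interpolation inequalities and keeps the weighted Poincaré inequalities. It replaces the loss $\theta$ by a logarithm. In high dimensions it reaches the exponents $4/(N+1)$ for $\varepsilon$ and $4/N$ for $\eta$ when $C$ may depend on the $C^{2,\gamma}$ regularity of $\Gamma$. Under the sphere conditions alone it has an arbitrarily small loss in these exponents.

For the Soap Bubble Theorem, Gonçalves da Silva and Poggesi [GP] obtained the profile $\Psi_{N-1}(\eta)$, as a case of a more general theorem, and showed that its exponent is optimal. They reduce to nearly spherical sets and then apply Sobolev and Gagliardo–Nirenberg inequalities.

### What is new

The main contribution is the proof, which rests on two simplifications.

* The weighted Poincaré inequalities are replaced by one integration by parts against a function that is subharmonic near $\Gamma$. The boundary layer then contributes a term of favourable sign, which is discarded (Step 2).
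* The passage from $L^2$ to uniform estimates is made by differentiating the average of $|x-z|^2$ over small discs in $\Gamma$. This covers both problems and all dimensions, with no reduction to nearly spherical sets (Step 4).

In addition, one barrier both bounds $u_\nu$ and keeps $z$ away from $\Gamma$, and the mean convex case needs no separate treatment. As a by-product we get the exponent $4/(N+1)$ for Serrin's problem under the sphere conditions alone. Section 4 shows that it is optimal. To my knowledge these last two statements are new.

Several ingredients are known and are reproved here. Identity (4) is from [MP2] and goes back to Weinberger [W] and Payne–Schaefer [PS]. Combining it with a trace inequality such as (6) is an idea of Feldman [F], also used in [MP2, MP3]. Step 3 follows Reilly [R] and [MP1, MP2]. The estimate of $x-z-R\nu$ in $L^2(\Gamma)$ appears in [MP4], and the gain from working in dimension $N-1$ was observed in [GP].

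No result of these stability papers is assumed. We use the classical formulas of Reilly and Minkowski, recalled in Step 3. We also use, only qualitatively, the standard regularity $u\in C^\infty(\Omega)\cap C^1(\overline\Omega)\cap W^{2,2}(\Omega)$; see [GT, Theorem 9.15].

## 2. Normalization

Translate so that $z=0$, and dilate by the factor $40N^2\max\{1/r,K\}$. This multiplies $\varepsilon$ and $\eta$ by powers of that factor, which is harmless because $\Psi_k(as)\le\max\{1,a\}\Psi_k(s)$. So we may assume
$$r\ge40N^2,\qquad K\le 1/(40N^2).$$
From now on, $C$ denotes constants depending only on $N$ and the new diameter $d$. The interior balls give $\kappa_j\le1/r$. Since $\sum_j\kappa_j\ge-(N-1)K$, it follows that
$$|\kappa_j|\le 1/(20N).$$

Let $\delta(x)=\operatorname{dist}(x,\Gamma)$ for $x\in\overline\Omega$. We record three standard geometric facts, with proofs to show that the constants are uniform.

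**(a)** *On $\{\delta\le3\}$ the function $\delta$ is $C^2$, $|\nabla\delta|=1$, and the eigenvalues of $\nabla^2\delta$ have modulus at most $1/(10N)$. In particular $|\Delta\delta|\le1/2$ there.*

Let $0<t<r$ and $x=p-t\nu(p)$. Then $\overline{B_t(x)}\setminus\{p\}$ lies in the interior ball at $p$, so $p$ is the only point of $\Gamma$ nearest to $x$. Since $1-t\kappa_j>0$, the map $(p,t)\mapsto p-t\nu(p)$ is a $C^1$ diffeomorphism of $\Gamma\times[0,r)$ onto $\{\delta<r\}$. We have $\nabla\delta(x)=-\nu(p)$, so the eigenvalues of $\nabla^2\delta$ are $0$ and $-\kappa_j/(1-t\kappa_j)$.

**(b)** *Any two points of $\{\delta\ge1\}$ are joined in $\{\delta\ge1/2\}$ by a path of length at most $C$.*

Moving $p-t\nu(p)$ to $p-\nu(p)$ for $t<1$ retracts $\Omega$ onto $\{\delta\ge1\}$, so this set is connected. Cover it by at most $C$ open balls of radius $1/2$ centred in it, and follow a chain of distinct overlapping balls.

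**(c)** *Let $p\in\Gamma$, and rotate so that $\nu(p)=e_N$. Then $\Gamma$ contains a $C^2$ graph $X(y)=p+(y,\varphi(y))$, $y\in\mathbb R^{N-1}$, $|y|\le1$, with $\varphi(0)=0$ and $|\nabla\varphi(y)|\le|y|$.*

Start at $p-2e_N$, where $\delta=2$ and $\nabla\delta=-e_N$. Move horizontally to $p+(y,-2)$, and then upwards. By (a), $|\nabla\delta+e_N|\le1/2$ until we reach $\Gamma$ or have travelled a distance $7$. So on the vertical part $\delta$ decreases at rate at least $1/2$, and we hit $\Gamma$ transversally within a vertical distance $6$. This defines $X(y)$, which is $C^2$ by the implicit function theorem, and $|\nabla\varphi|\le2|\nu(X)-e_N|\le1$. The curvature bound along $t\mapsto X(ty)$ then gives $|\nu(X(y))-e_N|\le|y|/2$.

## 3. Proof of Theorem 1

### Step 1. Barriers

We claim that
$$-u\ge\delta\ \text{ in }\Omega,\qquad 1\le u_\nu\le d^2\ \text{ on }\Gamma,\qquad \delta(0)\ge1.\tag{1}$$
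In particular, $1\le R\le d^2$.

For $x\in\Omega$, the maximum principle for the harmonic function $u-\frac12|\cdot-x|^2$ gives
$$\delta(x)^2/2\le-u(x)\le d^2/2.$$
Thus $u+\delta\le0$ on $\Gamma$ and on $\{\delta\ge2\}$. In between, $u+\delta$ is subharmonic by (a). Hence $-u\ge\delta$ everywhere, and $u_\nu\ge1$.

Let $m=\max(-u)=-u(0)$, so that $N\le r^2/2\le m\le d^2/2$. On $\{0<\delta<1\}$ the function $w=m(2\delta-\delta^2)$ satisfies $\Delta w\le-m\le-N$, and $w\ge-u$ on the boundary of this set. Therefore $-u\le w<m$ on $\{\delta<1\}$. This gives $u_\nu\le2m\le d^2$ and $\delta(0)\ge1$.

### Step 2. The field $W=x-R\nu$ is small on $\Gamma$

We prove that
$$\|W\|\le C\varepsilon.\tag{2}$$
Put
$$V=\nabla u-x,\qquad A=\nabla V=\nabla^2u-I,\qquad E^2=\int_\Omega(-u)|A|^2.$$
The components of $V$ and $A$ are harmonic, $A$ is symmetric, and
$$V(0)=0,\qquad \operatorname{div}V=0,\qquad \nabla|V|^2=2AV,\qquad \operatorname{div}(AV)=|A|^2.\tag{3}$$
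Since $V$ is harmonic and uniformly continuous, the interior gradient estimate gives $\delta|A|\to0$ at $\Gamma$. So the two vector fields whose divergences we integrate below are continuous up to $\Gamma$, and their terms containing $A$ vanish there.

*Upper bound for $E$.* The function $P=\frac12(|\nabla u|^2-R^2)-u$ has gradient $A\nabla u$. By (3),
$$\operatorname{div}(PV-uAV)=-u|A|^2.$$
Integrating and using (1), we get
$$E^2=\frac12\int_\Gamma(u_\nu^2-R^2)\,V\cdot\nu\le d^2\varepsilon\|V\|.\tag{4}$$

*Lower bound for $E$.* If $\delta(x)\ge1/2$, then $-u\ge1/4$ on $B_{1/4}(x)$, so the mean value property gives $|A(x)|\le CE$. Now $V(0)=0$ and $\delta(0)\ge1$. Integrating $A=\nabla V$ along the paths in (b), we find
$$|V|\le CE\quad\text{on }\{\delta\ge1\}.\tag{5}$$

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let
$$g=(\delta+\delta^2)\chi(\delta).$$
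Then $0\le g\le3\delta\le-3u$ and $|\Delta g|\le C$ in $\Omega$, and $g_\nu=-1$ on $\Gamma$. The point of this choice is that
$$\Delta g=2+(1+2\delta)\Delta\delta\ge0\quad\text{on }\{\delta<1\}.$$
By (3), $\operatorname{div}(2gAV-|V|^2\nabla g)=2g|A|^2-|V|^2\Delta g$. Integrating and using (5), we get
$$\|V\|^2=2\int_\Omega g|A|^2-\int_\Omega|V|^2\Delta g\le6E^2+C\int_{\{\delta\ge1\}}|V|^2\le CE^2.\tag{6}$$

Together, (4) and (6) give $\|V\|\le C\varepsilon$. Since $W=(u_\nu-R)\nu-V$ on $\Gamma$, this proves (2).

### Step 3. Comparison of the two deviations

We prove that
$$\varepsilon\le C\eta.\tag{7}$$
The formulas of Reilly and Minkowski read
$$\int_\Omega\big((\Delta u)^2-|\nabla^2u|^2\big)=(N-1)\int_\Gamma Hu_\nu^2,\qquad \int_\Gamma H\,x\cdot\nu=|\Gamma|.$$
The first is the divergence theorem for $\Delta u\,\nabla u-\nabla^2u\,\nabla u$, combined with $\Delta u-u_{\nu\nu}=(N-1)Hu_\nu$ on $\Gamma$. On a bounded $C^2$ domain it holds for every $W^{2,2}$ function vanishing on $\Gamma$; see [Gr, Theorem 3.1.1.1]. The second is the divergence theorem on $\Gamma$ for the tangential part of $x$.

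Since $|\nabla^2u|^2\ge(\Delta u)^2/N=N$, the first formula gives $\int_\Gamma Hu_\nu^2\le N|\Omega|=R|\Gamma|$. Since $\int_\Gamma x\cdot\nu=R|\Gamma|$, the second gives $\int_\Gamma(1-RH)\,x\cdot\nu=0$. Hence
$$\varepsilon^2=\int_\Gamma u_\nu^2-R^2|\Gamma|\le\int_\Gamma(1-RH)\,u_\nu^2=\int_\Gamma(1-RH)(u_\nu^2-R\,x\cdot\nu).\tag{8}$$
In the last integral, the first factor has norm $R\eta$. The second equals $(u_\nu^2-R^2)-R\,W\cdot\nu$, which has norm at most $C\varepsilon$ by (1) and (2). So $\varepsilon^2\le C\eta\varepsilon$, which proves (7).

### Step 4. Averaging over discs

Fix $p\in\Gamma$ and take the graph $X$ from (c). Let $n=N-1$, and write $\langle\cdot\rangle_t$ for the average over $D_t=\{y\in\mathbb R^n:|y|<t\}$, $0<t\le1$. Regard $H$ and $W=(W',W_N)\in\mathbb R^n\times\mathbb R$ as functions of $y$. Since $dy\le dS$, the Cauchy–Schwarz inequality gives
$$\langle|F|\rangle_t\le Ct^{-n/2}\|F\|\qquad\text{for }F\in L^2(\Gamma).\tag{9}$$

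Let
$$f=\tfrac12(|X|^2-R^2)=\tfrac12W\cdot(X+R\nu).$$
Then $|f|\le C|W|$. As $R\ge1$, we have $\big||p|-R\big|\le2|f(0)|$, so it suffices to estimate $f(0)$.

Since $\partial_iX$ is tangent to $\Gamma$, we have $\partial_if=X\cdot\partial_iX=W\cdot\partial_iX$. The horizontal part of the normal is $\nu'=-\nabla\varphi/\sqrt{1+|\nabla\varphi|^2}$, and its divergence is $nH$. Thus
$$\nabla f=W'+W_N\nabla\varphi,\qquad \operatorname{div}W'=nR\,(H_0-H).$$
The average $\mu(t)=\langle f\rangle_t=\langle f(t\,\cdot)\rangle_1$ tends to $f(0)$ as $t\to0$, and
$$t\mu'(t)=\langle y\cdot\nabla f\rangle_t=\langle y\cdot W'\rangle_t+\langle W_N\,y\cdot\nabla\varphi\rangle_t.$$
Integration by parts gives a second expression for the first term:
$$\langle y\cdot W'\rangle_t=\tfrac12\big\langle(t^2-|y|^2)\operatorname{div}W'\big\rangle_t.$$
Using each expression in turn, together with $|\nabla\varphi(y)|\le|y|$, we obtain
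$$|\mu'(t)|\le2\langle|W|\rangle_t,\qquad |\mu'(t)|\le Ct\,\big\langle|H-H_0|+|W|\big\rangle_t.\tag{10}$$

The functions $H-H_0$ and $W$ are bounded by $C$, so $|\mu'(t)|\le Ct$. By (9), (2) and (7), the two bounds in (10) also give
$$|\mu'(t)|\le C\varepsilon\,t^{-n/2},\qquad |\mu'(t)|\le C\eta\,t^{1-n/2}.$$
Likewise $|\mu(1)|\le C\langle|W|\rangle_1\le C\min\{1,\varepsilon,\eta\}$. So for both $(s,k)=(\varepsilon,N+1)$ and $(s,k)=(\eta,N-1)$,
$$|f(0)|\le|\mu(1)|+\int_0^1|\mu'|\,dt\le C\min\{1,s\}+C\int_0^1t\min\{1,s\,t^{-k/2}\}\,dt.$$
If $s\ge1$, this is at most $C\le C\Psi_k(s)$. If $s=0$, it vanishes. If $0<s<1$, we split the integral at $t=s^{2/k}$ and get
$$|f(0)|\le C\Big(s+s^{4/k}+s\int_{s^{2/k}}^1t^{1-k/2}\,dt\Big)\le C\Psi_k(s).$$
This proves Theorem 1, and with it Theorem A. ∎

## 4. Two complements

Neither is needed for the proof above.

**The $L^1$ estimates of [MP3].** By (1), $\varepsilon^2\le C\int_\Gamma|u_\nu-R|$. By (8), $\int_\Gamma(H_0-H)u_\nu^2\ge0$, so (1) gives $\int_\Gamma(H_0-H)^-\le C\int_\Gamma(H_0-H)^+$. As $|H-H_0|\le C$, it follows that $\eta^2\le C\int_\Gamma(H_0-H)^+$. Inserting these bounds in Theorem A gives the estimates of [MP3] for these two weaker deviations, with exponent $\tau/2$.

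**The exponent $4/(N+1)$ is optimal for $N\ge4$.** Fix $\psi\in C_c^\infty(B_1)$ with $\psi(0)>0$ and with small $C^2$ norm. For small $\sigma>0$, let $\Omega$ be bounded by
$$\Gamma=\Big\{\Big(1+\sigma^2\psi\big(\tfrac{\omega-e_N}{\sigma}\big)\Big)\omega:\ |\omega|=1\Big\}.$$
These domains are convex, with principal curvatures in $[1/2,2]$, so they satisfy the hypotheses of Theorem 1 uniformly in $\sigma$. Below, $C$ is independent of $\sigma$.

Put $a=1+\sigma^2\psi(0)$. The points $\pm e_1$, $-e_N$ and $ae_N$ lie on $\Gamma$. So for any centre $z\in\Omega$,
$$\rho_i^2\le\frac{|e_1-z|^2+|e_1+z|^2}{2}=1+|z|^2,\qquad \rho_e^2\ge\frac{|ae_N-z|^2+a|e_N+z|^2}{1+a}=a+|z|^2.$$
Hence $\rho_e-\rho_i\ge\sigma^2/C$.

On the other hand, $|x-\nu|\le C\sigma$ on $\Gamma$, and $x=\nu$ outside a set of area $C\sigma^{N-1}$. Thus $\|x-\nu\|\le C\sigma^{(N+1)/2}$. The field $V=\nabla u-x$ satisfies Rellich's identity
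$$\operatorname{div}\big(|V|^2x-2(x\cdot V)V\big)=(N-2)|V|^2\ge0.$$
On $\Gamma$ we have $V=b\nu-x^T$, where $x^T$ is the tangential part of $x$, and $b=u_\nu-x\cdot\nu$ is uniformly bounded by Step 1. Integrating the identity gives
$$\int_\Gamma(x\cdot\nu)\,b^2\le\int_\Gamma(x\cdot\nu+2b)\,|x^T|^2\le C\|x-\nu\|^2.$$
Since $x\cdot\nu\ge1/2$ and $R$ is the mean value of $u_\nu$,
$$\varepsilon\le\|u_\nu-1\|\le\|b\|+\|x-\nu\|\le C\sigma^{(N+1)/2}.$$
Letting $\sigma\to0$, we see that a uniform bound $\rho_e-\rho_i\le C\varepsilon^\tau$ forces $\tau\le4/(N+1)$.
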